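\documentclass[prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Amplitudes and High-Overtone Limit of Gravitational-Wave
Combination Tones in Relativistic Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A star that pulsates in a radial and a polar nonradial mode also radiates at
the sum and difference of the two frequencies. We derive the amplitudes of
these combination tones in full general relativity, for barotropic stars with
a polytropic surface layer. Each amplitude is a single integral over three
solutions of the linear problem. No mode expansion is used, and the moving
surface and the outgoing radiation are treated exactly. For modes of high
order we evaluate the integral asymptotically. The quadrupolar difference
tones accumulate at multiples of the large frequency separation. Their
luminosity, divided by the product of the two mode energies, tends to an
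explicit limit that does not depend on the order, whereas the linear
luminosity per unit energy tends to zero. High overtones can therefore radiate
in the kilohertz band, in lines that measure the sound travel time across the
star. A conservation law valid at any radial amplitude gives the back-reaction
of the emission on both modes.
\end{abstract}

\maketitle

\section{Introduction}

A neutron star formed in a core collapse or a binary merger rings in many
modes at once. At linear order much of this motion is hidden from a distant
observer, since radial modes emit no gravitational waves and high pressure
overtones emit very little. Nonlinear couplings change this. A radial mode of
angular frequency $\omega_0$ and a nonradial mode of frequency $\omega_\ell$
produce combination tones at $\omega_\pm=\omega_\ell\pm\omega_0$. Such tones
have been identified in simulations of pulsating stars~\cite{DSF} and of merger
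remnants~\cite{SBZJ}.

Newtonian theory describes these effects by amplitude equations, whose
coefficients are overlap integrals of three
eigenfunctions~\cite{Dziembowski,Schenk}. The integrals have been studied for
pairs of high-order $g$-modes~\cite{KG,Nowakowski}, and the method has
recently been compared with simulations of nonlinear tides~\cite{GuoPan}.

In general relativity, the nonradial perturbations of a time-dependent
spherical star obey known gauge-invariant equations~\cite{GS,GMG,COS}. These
were expanded to bilinear order in~\cite{P05} and applied to axial
perturbations in~\cite{P06}. Passamonti, Stergioulas and Nagar~\cite{PSN}
evolved the polar equations for one polytrope, and found that some tones could
be detected from a Galactic supernova. Their calculation removed a thin layer
at the surface and omitted the back-reaction. It also left open whether the
strong tones seen near the $f$-mode are due to a resonance.

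The most complete relativistic framework now available is that of Kwon
\emph{et al.}~\cite{Kwon}. They derive second-order master equations, project
them on stellar eigenmodes to define coupling coefficients, and apply the
result to the static nonlinear tide. Green functions have also been used for
the linear excitation of relativistic stars~\cite{Miao}, and second-order
scattering has been computed for black holes~\cite{Keeble,Bucciotti}. To our
knowledge, however, the amplitude of a stellar combination tone in full general
relativity has been obtained only from time evolutions, and its dependence on
the order of the modes is unknown.

Here we treat the problem analytically. We first express the outgoing
amplitude of every radial--polar tone as one explicit integral,
Eq.~(\ref{main}). We then find its limit for high overtones,
Eq.~(\ref{limit}), which is the main physical result. The tones gather at
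$q/(2T)$, where $T$ is the acoustic radius of the star and $q$ is an integer
for quadrupolar modes. Their strength at fixed mode energies approaches a
constant, so that one linear solution fixes an infinite family of tones.
Finally, we obtain the back-reaction from a conservation law,
Eq.~(\ref{MR}). The tools are standard: Green's identity, the WKB method and
conservation of wave action.

Section~\ref{sec:bg} specifies the equilibrium models and
Sec.~\ref{sec:frame} the perturbative framework. The radial pulsations and
boundary conditions are set up in Sec.~\ref{sec:setup}. The couplings are
computed in Sec.~\ref{sec:coup}, and their consequences for the emission are
drawn in Sec.~\ref{sec:gw}. Section~\ref{sec:disc} compares the results with
Ref.~\cite{PSN} and states their limits. Three appendices contain the details.
We set $G=c=1$.

\section{Background Equilibrium}
\label{sec:bg}

The unperturbed star is a radially stable solution of the
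Tolman--Oppenheimer--Volkoff equations, with mass $M$, radius $R$ and metric
\begin{equation}
ds^2=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+r^2d\Omega^2 .
\end{equation}
We write the barotropic equation of state as $p(\eta)$, where $\eta$ is the
logarithm of the specific enthalpy. With $\varepsilon$ the energy density and
$c_s$ the sound speed,
\begin{equation}
\frac{dp}{d\eta}=w\equiv\varepsilon+p ,\qquad
\frac{dw}{d\eta}=w\,(1+c_s^{-2}) .
\end{equation}
We assume that $p(\eta)$ is smooth inside the star and that $0<c_s<1$ there.
Near the surface value $\eta_s$, we take $p$ to be $(\eta-\eta_s)^{N+1}$ times
a smooth positive function, with $N\ge1$. The model of Ref.~\cite{PSN} has
$N=1$. At small depth $z=R-r$ we then have $w\propto z^N$ and
$c_s^2\propto z$, so $w/c_s^2$ is bounded. The acoustic coordinate and the
acoustic radius are
\begin{equation}
\tau(r)=\int_0^r\frac{e^{\Lambda-\Phi}}{c_s}\,dr ,\qquad T=\tau(R)<\infty .
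\end{equation}

\section{Perturbative Framework}
\label{sec:frame}

Vorticity is conserved in a barotropic fluid. Modes of nonzero frequency, and
the motions that they force, are therefore irrotational and follow from the
action~\cite{Schutz}
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{{}^4\!R}{16\pi}+p(\eta)\right],\qquad
e^{2\eta}=-g^{\alpha\beta}\partial_\alpha\varphi\,\partial_\beta\varphi ,
\label{action}
\end{equation}
with four-velocity $u_\alpha=-e^{-\eta}\partial_\alpha\varphi$. We scale the
enthalpy so that the equilibrium has $\varphi=t$ and $\eta=-\Phi$.

A spherical spacetime with a polar perturbation in the Regge--Wheeler gauge
has the form
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\lambda}(dr+\beta\,dt)^2+e^{2\sigma}d\Omega^2 ,
\label{metric}
\end{equation}
where the four functions depend on all the coordinates. For this metric $S$ is
the integral over $t$ and $r$ of the angular average of
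(Appendix~\ref{app:action})
\begin{align}
\mathcal L={}&-e^{2\sigma+\lambda-\nu}\left[(D\lambda-\beta')D\sigma
 +\tfrac12(D\sigma)^2\right]
 +e^{2\sigma+\nu-\lambda}\left[\nu'\sigma'+\tfrac12\sigma'^2\right]\nn\\
&+\tfrac12e^{\nu+\lambda}\left[1+\nabla\nu\cdot\nabla\lambda
 +\nabla(\nu+\lambda)\cdot\nabla\sigma\right]
 +\tfrac18e^{3\lambda-\nu}|\nabla\beta|^2
 +4\pi e^{\nu+\lambda+2\sigma}p(\eta).
\label{Lexact}
\end{align}
Here $D=\partial_t-\beta\partial_r$ and $\nabla$ is the gradient on the unit
sphere. Dots and primes denote $\partial_t$ and $\partial_r$. The spherical
part of the gravitational Lagrangian is that of Ref.~\cite{Kuchar}.

Consider a spherical solution with radial motion of any amplitude. Inside the
star we take $t=\varphi$ and let $r$ label the fluid shells. Then $\beta=0$,
$\eta=-\nu$, and \emph{the surface stays at $r=R$}. We perturb this solution
according to
\begin{equation}
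(\nu,\lambda,\sigma,\beta,\varphi)\to
(\nu+AY,\ \lambda+BY,\ \sigma+CY,\ bY,\ t+\psi Y).
\end{equation}
The function $Y$ is a real harmonic of degree $\ell\ge2$ with unit mean square,
and we write $L=\ell(\ell+1)$ and $f=(A,B,C,b,\psi)$. The part of
Eq.~(\ref{Lexact}) that is quadratic in $f$ averages to
\begin{equation}
\mathcal L_2=-e^{2\sigma+\lambda-\nu}\mathcal K+e^{2\sigma+\nu-\lambda}\mathcal U
 +e^{\nu+\lambda}\mathcal V+4\pi e^{\nu+\lambda+2\sigma}\mathcal F ,
\label{L2}
\end{equation}
where
\begin{align}
\mathcal K={}&X\tilde X+\tfrac12X^2+\dot\sigma(s_-\tilde X-bB')
 +(\dot\lambda+\dot\sigma)(s_-X-bC')
 +\tfrac12s_-^2(\dot\lambda\dot\sigma+\tfrac12\dot\sigma^2),\\
\mathcal U={}&A'C'+\tfrac12C'^2+s_+[\sigma'A'+(\nu'+\sigma')C']
 +\tfrac12s_+^2(\nu'\sigma'+\tfrac12\sigma'^2),\\
\mathcal V={}&\tfrac14(A+B)^2+\tfrac12L(AB+AC+BC)
 +\tfrac18Le^{2\lambda-2\nu}b^2,\\
\mathcal F={}&\tfrac12p\,s_0^2+\tfrac12w(1+c_s^{-2})(\dot\psi-A)^2\nn\\
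&+w\left[s_0(\dot\psi-A)-b\psi'-\tfrac12\dot\psi^2
 -\tfrac12e^{2\nu-2\lambda}\psi'^2-\tfrac12Le^{2\nu-2\sigma}\psi^2\right].
\end{align}
We have abbreviated
\begin{equation}
X=\dot C-b\sigma',\quad \tilde X=\dot B-b\lambda'-b',\quad
s_\pm=2C\pm(A-B),\quad s_0=2C+A+B .
\end{equation}
A related action for a scalar-field background is given in~\cite{Brizuela}.

No equation is lost by fixing the gauge in the action. For $\ell\ge2$ the
vector that leads to the Regge--Wheeler gauge is a local expression in the
perturbation~\cite{GS}. Any compactly supported variation is thus a
Regge--Wheeler variation plus a compactly supported gauge variation, and the
latter leaves the quadratic action unchanged (see also~\cite{MST}).

Let $\mathsf Ef=0$ be the Euler--Lagrange equations of $\mathcal L_2$, and let
$\Pi^t=\partial\mathcal L_2/\partial\dot f$ and
$\Pi^r=\partial\mathcal L_2/\partial f'$. Since $\mathcal L_2$ is quadratic,
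any two complex fields $\chi$ and $f$ satisfy Green's identity
\begin{equation}
\chi\cdot\mathsf Ef-f\cdot\mathsf E\chi
=-\partial_t\mathcal J^t-\partial_r\mathcal J^r ,\qquad
\mathcal J^{t,r}(\chi,f)=\chi\cdot\Pi^{t,r}[f]-f\cdot\Pi^{t,r}[\chi].
\label{green}
\end{equation}

\section{Setting up the Coupling Problem}
\label{sec:setup}

\subsection{Radial pulsations}

Let $\xi\propto e^{-i\omega_0t}$ be the displacement of a linear radial
mode~\cite{Chandra}. Real parts are understood for physical fields. The mode
changes the background $(\nu,\lambda,\sigma)=(\Phi,\Lambda,\ln r)$ by
\begin{equation}
\Delta\sigma=\xi/r ,\qquad \Delta\lambda=\xi'-\Phi'\xi ,\qquad
\Delta\nu=c_s^2(\Delta\lambda+2\Delta\sigma).
\label{radial}
\end{equation}
The second relation linearizes the momentum constraint
$\dot\sigma'+\dot\sigma\sigma'=\nu'\dot\sigma+\dot\lambda\sigma'$. The third
follows from $\eta=-\nu$ and the conservation of rest mass in each shell.
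Notice that $\Delta\nu=O(z)$ at the surface.

The exterior is Schwarzschild, and only its coordinates need to be specified.
We continue $\xi$ smoothly past $R$, so that it vanishes for $r\ge r_0>R$, and
set the Schwarzschild coordinates equal to $(t+\zeta,\,r+\xi)$. The shift
vanishes if $\zeta'=e^{2\Lambda-2\Phi}\dot\xi$. The first two relations in
Eq.~(\ref{radial}) then still hold, and the third becomes
\begin{equation}
\Delta\nu=\Phi'\xi+\omega_0^2\int_r^{r_0}e^{2\Lambda-2\Phi}\xi\,dr
\qquad(R\le r\le r_0).
\label{radialext}
\end{equation}
We choose the continuation so that this expression vanishes at $R$, which is
one linear condition. Different choices are related by a coordinate change of
compact support and give the same radiation. For $r\ge r_0$ the background is
exactly static.

\subsection{Boundary conditions}

We require regularity at the center and at the surface. At $r=R$ the momentum
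$\Pi^r_\psi$ vanishes with $w$, and the metric components of $\Pi^r$ are
continuous. Hence $\mathcal J^r$ vanishes at the center and has no jump at $R$.

For $r\ge r_0$ a solution is determined by its Zerilli--Moncrief
function~\cite{Moncrief74},
\begin{equation}
Z=\frac{4r}{L}\left[C+\frac{2(r-2M)(B-rC')}{(L-2)r+6M}\right].
\end{equation}
Because of our normalization of $Y$, this is $(4\pi)^{-1/2}$ times the function
used in~\cite{PSN}. The luminosity is $\kappa\dot Z^2$, where
\begin{equation}
\kappa=L(L-2)/16 .
\end{equation}
For exterior solutions $f\propto e^{-i\omega t}$ and
$\chi\propto e^{i\omega t}$, Eq.~(\ref{green}) shows that $\mathcal J^r$ is
constant. It is therefore a multiple of the Wronskian with respect to the
tortoise coordinate $r_*$. For real $\omega$, the quantity
$(i\omega/4)\mathcal J^r(\bar f,f)$ is the mean canonical energy flux, which
equals the gravitational-wave luminosity~\cite{BW,CF}. This fixes the multiple:
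\begin{equation}
\mathcal J^r(\chi,f)=-\kappa\left(Z_\chi\,\partial_{r_*}Z_f
 -Z_f\,\partial_{r_*}Z_\chi\right).
\label{wronsk}
\end{equation}
The relation extends to complex $\omega$ by analyticity. It is checked directly
for $M=0$ in Appendix~\ref{app:action}.

\section{Radial-Nonradial Mode Couplings}
\label{sec:coup}

\subsection{Amplitude of a combination tone}

Let $f_\ell\propto e^{-i\omega_\ell t}$ be a quasinormal mode of the static
star. From now until Sec.~\ref{sec:back}, $\mathsf E$ denotes the static
operator. We write $\delta_+\mathsf E$ for its first-order change under the
radial mode, and $\delta_-\mathsf E$ for its change under the complex conjugate
mode. The bilinear perturbation has components
$f_\pm\propto e^{-i\omega_\pm t}$, which obey
\begin{equation}
\mathsf Ef_\pm=-\tfrac12(\delta_\pm\mathsf E)f_\ell ,\qquad
Z\to Z_\pm e^{-i\omega_\pm(t-r_*)}\quad\text{at infinity}.
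\label{forced}
\end{equation}
The factor $\frac12$ comes from taking the real part of the radial mode. We
assume that $\omega_\pm$ is nonzero and is not a quasinormal frequency.

The amplitudes $Z_\pm$ can be found without solving Eq.~(\ref{forced}). Let
$\chi_\omega\propto e^{i\omega t}$ be the regular solution of
$\mathsf E\chi=0$ with
\begin{equation}
Z_\chi\to e^{i\omega(t-r_*)}+\mathcal R(\omega)\,e^{i\omega(t+r_*)} .
\label{scatt}
\end{equation}
It is the time reverse of the solution in which a wave of unit amplitude is
scattered by the static star. We apply Eq.~(\ref{green}) to
$\chi=\chi_{\omega_\pm}$ and $f_\pm$. Their time dependences cancel, so
$\partial_t\mathcal J^t=0$. Integrating over $r$ and using
Eq.~(\ref{wronsk}), we find
\begin{equation}
\int_0^{r_0}\chi\cdot\mathsf Ef_\pm\,dr=-\mathcal J^r(r_0)
=2i\kappa\omega_\pm Z_\pm .
\label{step}
\end{equation}
Now let $V_\pm[f]$ be the first-order change of $\mathcal L_2$ under the radial
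mode or its conjugate. It is written out in Appendix~\ref{app:V}. An
integration by parts, which leaves no boundary terms, turns
$\int\chi\cdot(\delta_\pm\mathsf E)f_\ell\,dr$ into
\begin{equation}
\mathcal C_\pm=\int_0^{r_0}\Big(V_\pm[\chi+f_\ell]-V_\pm[\chi]
 -V_\pm[f_\ell]\Big)\,dr .
\label{C}
\end{equation}
Equations~(\ref{forced}) and~(\ref{step}) then give
\begin{equation}
\boxed{\;Z_\pm=\frac{i\,\mathcal C_\pm}{4\kappa\,\omega_\pm}\,,\qquad
P_\pm=\frac{|\mathcal C_\pm|^2}{32\kappa}\;}
\label{main}
\end{equation}
The amplitude formula is exact at bilinear order, including for strongly damped
modes. The mean luminosity $P_\pm=\frac12\kappa\omega_\pm^2|Z_\pm|^2$ applies
when the damping is weak.

The integral runs over a finite interval, and its integrand is bounded. The
only coefficient that can be singular is $d^3p/d\eta^3=O(z^{N-2})$, and it
appears multiplied by $\Delta\nu=O(z)$. No outer layer has to be removed.

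\subsection{Resonances}

Suppose that the tone lies close to an isolated, weakly damped mode $f_c$ of
frequency $\omega_c-i\gamma_c$, normalized to unit energy. Its outgoing
amplitude satisfies $\frac12\kappa\omega_c^2|Z_c|^2=2\gamma_c$. Since
$|\mathcal R|=1$ on the real axis, the residue of $\mathcal R$ at the mode has
modulus $2\gamma_c$. Up to a phase, the pole term of $\chi_\omega$ is therefore
$\omega_c\sqrt{\kappa\gamma_c}\,\bar f_c/(\omega-\omega_c+i\gamma_c)$. Where
this term dominates,
\begin{equation}
P_\pm\simeq\frac{\gamma_c\,\omega_c^2}{32}\,
\frac{|\mathcal C_\pm^{c}|^2}{(\omega_\pm-\omega_c)^2+\gamma_c^2},
\label{BW}
\end{equation}
where $\mathcal C_\pm^c$ is Eq.~(\ref{C}) with $\bar f_c$ in place of $\chi$.
Three-mode resonances are thus already present at bilinear order, as suggested
in~\cite{DSF,PSN}.

\subsection{High overtones}
\label{sec:high}

We now let both parent modes be acoustic modes of high order. On a background
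with $\varphi=t$ and zero shift, the terms of the action~(\ref{action}) that
are quadratic in $\delta\varphi$ form the acoustic
Lagrangian~\cite{Moncrief80}
\begin{equation}
\tfrac12e^{\nu}\sqrt{{}^3g}\;w\left[c_s^{-2}\,\delta\dot\varphi^2
 -e^{2\nu}\,{}^3g^{ij}\partial_i\delta\varphi\,\partial_j\delta\varphi\right].
\label{Lac}
\end{equation}
For the static star, and apart from angular derivatives, this reduces to
$\frac12I[\dot\psi^2-(\partial_\tau\psi)^2]\,d\tau$, with
$I=4\pi r^2e^{2\Phi}w/c_s$. The regular solution is proportional to
$j_\ell(\omega\tau)$ near the center. Near the surface
$I\propto(T-\tau)^{2N-1}$, and it is proportional to
$(T-\tau)^{1-N}J_{N-1}[\omega(T-\tau)]$. Matching these to the WKB
form~\cite{Olver} gives, for a mode of order $n$ and total energy $E$,
\begin{equation}
\psi\simeq\frac2\omega\sqrt{\frac{E}{TI}}\,
\sin\!\Big(\omega\tau-\frac{\ell\pi}{2}\Big),\qquad
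\omega T=\pi\Big(n+\frac\ell2+\frac N2+\frac14\Big)+o(1).
\label{WKB}
\end{equation}
The second formula is the relativistic form of Tassoul's
relation~\cite{Tassoul}. Appendix~\ref{app:high} shows that
Eq.~(\ref{WKB}) survives the inclusion of the metric perturbations, both for
$\ell=0$ and for $\ell\ge2$.

Let the two orders $n_0$ and $n_\ell$ tend to infinity with
\begin{equation}
q=n_\ell-n_0+\ell/2\ne0
\end{equation}
fixed. The difference frequency then tends to $q\pi/T$. We assume that the
star has no undamped mode at exactly this frequency. The solution $\chi$ then
tends to a fixed, slowly varying field.

The coupling $\mathcal C_-$ is the third variation of the
action~(\ref{action}), evaluated on three linear solutions. Its value does not
depend on the gauge used for each of them. We put the two overtones in gauges
in which their metric perturbations are small, and $\chi$ in the comoving
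gauge, where its potential perturbation and shift vanish. As shown in
Appendix~\ref{app:high}, only one contribution then survives the limit. It is
the change of the acoustic Lagrangian~(\ref{Lac}) caused by $\chi$, evaluated
on the two overtones.

In terms of the Regge--Wheeler fields of $\chi$, its radial displacement and
Lagrangian enthalpy perturbation are given by
\begin{equation}
\dot\xi_\chi=-b-e^{2\Phi-2\Lambda}\psi' ,\qquad
\Delta\eta_\chi=\dot\psi-A-\Phi'\xi_\chi .
\label{xichi}
\end{equation}
In the comoving gauge $\nu$ changes by $-\Delta\eta_\chi Y$, and $\lambda$ by
$(B+\Lambda'\xi_\chi+\xi_\chi')Y$. The radial coordinate speed of sound,
$e^{\nu-\lambda}c_s$, therefore changes by the fraction $vY$, where
\begin{equation}
v=\Big(\frac{d\ln c_s}{d\eta}-1\Big)\Delta\eta_\chi
 -B-\Lambda'\xi_\chi-\xi_\chi' .
\label{v}
\end{equation}
Regularity implies $\Delta\eta_\chi=O(z)$, so $v$ is bounded. The same holds
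for the fractional change $\iota Y$ of $I$. The radial part of
Eq.~(\ref{Lac}) becomes
\[
\tfrac12I(1+\iota Y)\left[(1-vY)\,\delta\dot\varphi^2
 -(1+vY)(\partial_\tau\delta\varphi)^2\right]d\tau .
\]
Terms with angular derivatives do not contribute in the limit, because they
hold only a fraction $O(1/n)$ of the energy of the polar mode. Dropping the
time factors, we are left with
\begin{equation}
\mathcal C_-=\int_0^TI\left[(\iota-v)\,\omega_\ell\omega_0\,\psi_\ell\psi_0
 -(\iota+v)\,\partial_\tau\psi_\ell\,\partial_\tau\psi_0\right]d\tau+o(1).
\end{equation}

We insert Eq.~(\ref{WKB}). Each of $I\omega_\ell\omega_0\psi_\ell\psi_0$ and
$I\partial_\tau\psi_\ell\partial_\tau\psi_0$ equals
$(2\sqrt{E_0E_\ell}/T)\cos(q\pi\tau/T-\ell\pi/2)$ plus a term with wave number
$\omega_\ell+\omega_0$. The latter integrates to zero in the limit, by the
Riemann--Lebesgue lemma. The WKB form fails near the end points, but the Bessel
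forms show that the energy per unit $\tau$ stays bounded there. End intervals
of length $\epsilon$ thus contribute $O(\epsilon)$, uniformly in the order. The
terms in $\iota$ cancel, and $\mathcal C_-\to-4\sqrt{E_0E_\ell}\,W_q$ with
\begin{equation}
\boxed{\;W_q=\frac1T\int_0^Tv\,
\cos\!\Big(\frac{q\pi\tau}{T}-\frac{\ell\pi}{2}\Big)d\tau\,,\qquad
\frac{P_-}{E_0E_\ell}\to\frac{|W_q|^2}{2\kappa}\;}
\label{limit}
\end{equation}
Here $v$ is evaluated on the solution~(\ref{scatt}) at $\omega=q\pi/T$.

The limit contains no reference to the order of the modes or to their
eigenfunctions. In contrast, the linear luminosity of the polar mode per unit
energy tends to zero (Appendix~\ref{app:high}). The coefficient $W_q$ is an
off-diagonal, radiative counterpart of the asymptotic frequency shift
$\delta\omega/\omega=T^{-1}\int(\delta c_s/c_s)\,d\tau$ of
helioseismology~\cite{CDGT}.

\section{Gravitational Waves}
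\label{sec:gw}

\subsection{The quadrupolar lines}

For $\ell=2$ the index $q$ is an integer and $\kappa=3/2$. Complex conjugation
of $\chi$ shows that $|W_{-q}|=|W_q|$. All high-order pairs with the same $|q|$
therefore radiate with the same efficiency, near the frequency
\begin{equation}
\frac{|q|}{2T},
\end{equation}
which is a multiple of the large separation $1/(2T)$. Label the radial
overtones by ${\rm H}_j$, and let ${}^2{\rm p}_j$ be the quadrupolar mode
nearest in frequency. For uncorrelated phases, the high overtones contribute
to line $q>0$ the luminosity
\begin{equation}
P_q\simeq\frac{|W_q|^2}{3}\sum_jE({\rm H}_j)
\left[E({}^2{\rm p}_{j+q})+E({}^2{\rm p}_{j-q})\right].
\label{line}
\end{equation}
Acoustic energy stored far above the band of a detector can thus radiate
inside that band. The positions of the lines measure $T$. Their strengths
measure the nonuniform part of $v$, since a constant $v$ gives $W_q=0$.

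\subsection{A solvable case}

An independent test of Eq.~(\ref{limit}) is provided by a uniform ball with
constant $c_s$, a free surface and negligible self-gravity. This is the
low-mass limit of a self-bound star. It lies outside the class of
Sec.~\ref{sec:bg}, but its emission can be calculated directly. We take
$\ell=2$ and $q>0$, so that $\omega=q\pi c_s/R$.

We first evaluate Eq.~(\ref{limit}). A gravitational wave in flat space does
not compress the fluid, so $\Delta\eta_\chi=0$ and $\dot\psi=A$. With the
fields~(\ref{flat}), Eqs.~(\ref{xichi}) and~(\ref{v}) give
$v=6Z_\chi/(\omega^2r^3)$. The regular solution is
$Z_\chi=2i\omega r\,j_2(\omega r)$. Hence $|W_q|=12\omega|G_q|$ and
\begin{equation}
P_-\to48\,\omega^2E_0E_2\,G_q^2 ,\qquad
G_q=\int_0^1\cos(q\pi y)\,\frac{j_2(q\pi c_sy)}{(q\pi c_sy)^2}\,dy .
\label{drop}
\end{equation}

The direct calculation uses the flat-space emission formula~\cite{Weinberg}.
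As for sound waves in the early Universe~\cite{Hindmarsh}, only the stress
$w\,u_iu_j$ has a transverse-traceless (TT) part. Write $Y=a_{ij}n_in_j$, with
$a_{ij}$ traceless and $a_{ij}a_{ij}=15/2$. At high order both velocity fields
are radial, with amplitudes $\sqrt{E/(\pi wR)}/r$. Up to a sign, their beat
produces the stress
\[
T_{ij}=\frac{\sqrt{E_0E_2}}{2\pi Rr^2}\cos\frac{q\pi r}{R}\;
 Y\,n_in_j\cos\omega t .
\]
The TT part of $\int Yn_in_j\,e^{-i\mathbf k\cdot\mathbf x}d\Omega$ is
$8\pi a^{\rm TT}_{ij}\,j_2(\omega r)/(\omega r)^2$. At distance $d$ the wave
amplitude is then $16\sqrt{E_0E_2}\,G_q\,a^{\rm TT}_{ij}/d$. Using
$\int a^{\rm TT}_{ij}a^{\rm TT}_{ij}\,d\Omega=12\pi$, we obtain
\[
P_-=\frac{1}{32\pi}\,\frac{\omega^2}{2}\,(256\,E_0E_2G_q^2)\,12\pi
=48\,\omega^2E_0E_2\,G_q^2 ,
\]
in agreement with Eq.~(\ref{drop}).

The limit is not zero in this model. The function $j_2(x)/x^2$ decreases on
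$0<x<\pi$, so $G_1>0$ for every $c_s<1$. For fixed $q$ and small $c_s$, one
finds $G_q\simeq(-1)^{q+1}c_s^2/105$.

\subsection{Back-reaction}
\label{sec:back}

The identity~(\ref{green}) holds for radial motion of any amplitude. Suppose
that the motion is periodic with frequency $\omega_0$, either exactly or order
by order in its amplitude. We use periodic exterior coordinates that become
static beyond $r_0$. They may require a shift for $R<r<r_0$, which changes
$\mathcal L_2$ there but not the identity.

A Floquet solution $f$ has harmonics at $\omega^{(k)}=\omega+k\omega_0$, with
$k$ an integer. Define its wave action by
$\mathcal N=(i/4)\int\mathcal J^t(\bar f,f)\,dr$. For a weakly damped mode of
the static star, $\mathcal N=E_\ell/\omega_\ell$. By Eq.~(\ref{wronsk}), an
outgoing harmonic of luminosity $P^{(k)}$ carries wave action at the rate
$P^{(k)}/\omega^{(k)}$, and an incoming one at the opposite rate. Cross terms
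between harmonics average to zero over a period. For real $\omega$,
Eq.~(\ref{green}) therefore gives the exact relation
\begin{equation}
\sum_k\frac{P^{(k)}_{\rm out}-P^{(k)}_{\rm in}}{\omega^{(k)}}=0 .
\label{MRexact}
\end{equation}
For a purely outgoing solution with a small damping rate $\gamma$, it gives, to
leading order in $\gamma$,
\begin{equation}
2\gamma\,\mathcal N=\sum_k\frac{P^{(k)}}{\omega^{(k)}} ,\qquad
\sum_kP^{(k)}=2\gamma\,\omega\mathcal N
 +\omega_0\sum_k\frac{k\,P^{(k)}}{\omega^{(k)}} .
\label{MR}
\end{equation}
These are Manley--Rowe relations~\cite{ManleyRowe} for a relativistic star. A
similar law governs scalar waves scattered by a boson star~\cite{Gao}.

The second relation splits the luminosity into two parts. The first part is
the loss of the nonradial energy $\omega\mathcal N$. The remainder is supplied
by the radial pulsation, so that at lowest order
\begin{equation}
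\dot E_0=-\omega_0\left(\frac{P_+}{\omega_+}-\frac{P_-}{\omega_-}\right),
\end{equation}
with $P_\pm$ given by Eq.~(\ref{main}).

The frequencies in Eq.~(\ref{MR}) carry their signs. If $\omega_0>\omega_\ell$,
the difference tone removes negative wave action, and its emission
\emph{drives} the nonradial mode. This resembles the instability of rotating
stars~\cite{FS}, with the pulsation as the energy source, and it requires no
resonance. For high overtones with $q<0$, Eq.~(\ref{limit}) gives the
contribution of the tone to the growth rate:
\begin{equation}
\frac{\omega_\ell P_-}{2E_\ell|\omega_-|}\simeq
\frac{n_\ell}{|q|}\,\frac{|W_q|^2}{4\kappa}\,E_0 .
\label{pump}
\end{equation}
It increases linearly with the order. The mode grows if the negative-frequency
terms in Eq.~(\ref{MR}) outweigh the positive-frequency ones.

\section{Discussion}
\label{sec:disc}

We have reduced the bilinear emission of a barotropic relativistic star to an
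integral over linear solutions. For high overtones the integral has an explicit
limit, and the difference tones form lines at multiples of the large
separation. The back-reaction on both modes follows from the same amplitudes.

The lines can be recognized in Table~I of Ref.~\cite{PSN}. The highest radial
spacing listed there is $1.76$~kHz. For $j=1,\dots,6$, the tones
${}^2{\rm p}_{j+1}-{\rm H}_j$ lie between $1.63$ and $1.75$~kHz, and the tones
${\rm H}_{j+1}-{}^2{\rm p}_j$ descend from $2.16$ to $1.89$~kHz. These are the
families $q=\pm1$, still split at such low orders by the small frequency
separation. The first family lies just above the $f$-mode at $1.587$~kHz, so
all its members are near the resonance~(\ref{BW}).

That resonance was proposed in~\cite{PSN} as the reason why
${}^2{\rm p}_3-{\rm H}_2$ and ${}^2{\rm p}_4-{\rm H}_3$ appear stronger than
${}^2{\rm p}_2-{\rm H}_1$. The tabulated detunings of the first two tones are
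smaller than that of the third by factors of $1.4$ and $2.6$. With the energies
chosen there, however, $\sqrt{E_0E_\ell}$ is smaller by factors of $5$ and
$25$. The resonant denominators alone thus do not produce the reported
ordering. It would require a comparatively weak coupling for the lowest pair,
which Eq.~(\ref{C}) allows one to test.

The results have several limits. We have not evaluated the integrals
numerically, and we make no new estimate of detectability.
Equation~(\ref{limit}) is a leading-order WKB result, derived without a rate of
convergence. We have shown that $W_q\ne0$ in the solvable case, but not for
every star. The limit also concerns the coefficient $P_-/(E_0E_\ell)$, and the
energies themselves must be small enough for bilinear theory to apply. The
surface strain of an overtone scales as $n^{N+3/2}\sqrt E$, so this condition
tightens with the order. Finally, Eq.~(\ref{pump}) does not establish a net
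instability, since we have not bounded the competing emission or included
viscosity.

Applications to proto-neutron stars will also require stratification, rotation
and a hot envelope. The lines depend on sound being reflected at the surface,
so an envelope with a finite acoustic cutoff would limit the range of the sum
in Eq.~(\ref{line}).

\appendix

\section{Reduced Action}
\label{app:action}

In $3+1$ form the gravitational Lagrangian density is
$e^\nu\sqrt{{}^3g}\,(K_{ij}K^{ij}-K^2+{}^3\!R)/16\pi$. For the
metric~(\ref{metric}), with $a,c$ angular indices and up to an overall sign of
$K_{ij}$,
\begin{gather}
K^r{}_r=e^{-\nu}(D\lambda-\beta'),\qquad
K^a{}_c=e^{-\nu}D\sigma\,\delta^a_c ,\qquad
K_{ra}=-\tfrac12e^{2\lambda-\nu}\nabla_a\beta ,\\
{}^3\!R=2e^{-2\sigma}\left(1-\nabla^2\sigma-\nabla^2\lambda
 -|\nabla\lambda|^2\right)-4e^{-\lambda}(e^{-\lambda}\sigma')'
 -6e^{-2\lambda}\sigma'^2 .
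\end{gather}
Integrating the second derivatives by parts gives Eq.~(\ref{Lexact}). To obtain
$\mathcal F$ we use the expansion, through second order,
\begin{equation}
\eta=-\nu+(\dot\psi-A)Y-\left(b\psi'+\tfrac12\dot\psi^2
 +\tfrac12e^{2\nu-2\lambda}\psi'^2\right)Y^2
 -\tfrac12e^{2\nu-2\sigma}\psi^2|\nabla Y|^2 .
\end{equation}

We now check Eq.~(\ref{wronsk}) in flat space. A vacuum wave of frequency
$\pm\omega$ has $Z''=(L/r^2-\omega^2)Z$ and
\begin{equation}
2C=Z'+\frac{L}{2r}Z ,\qquad 2B=-2A=2C-\omega^2rZ ,\qquad b=(r\dot Z)' .
\label{flat}
\end{equation}
The nonzero momenta are $\Pi^r_A=r^2C'+rs_+$,
$\Pi^r_C=r^2(A'+C')+rs_+$ and $\Pi^r_b=r^2X$. Their contributions to
$\mathcal J^r$ are $Z_\chi Z_f'-Z_fZ_\chi'$ times, respectively,
\[
-\frac{L(L-2)}{16}+\frac{L+2}{8}\,\omega^2r^2 ,\qquad
\frac{L-6}{8}\,\omega^2r^2 ,\qquad
-\frac{L-2}{4}\,\omega^2r^2 .
\]
These add up to $-\kappa$, as required.

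\section{Coupling Lagrangian}
\label{app:V}

Varying Eq.~(\ref{L2}) about the static star gives
\begin{align}
V={}&-r^2e^{\Lambda-\Phi}\left[(2\Delta\sigma+\Delta\lambda-\Delta\nu)\mathcal K
 +\delta\mathcal K\right]
 +r^2e^{\Phi-\Lambda}\left[(2\Delta\sigma+\Delta\nu-\Delta\lambda)\mathcal U
 +\delta\mathcal U\right]\nn\\
&+e^{\Phi+\Lambda}\left[(\Delta\nu+\Delta\lambda)\mathcal V
 +\tfrac14Le^{2\Lambda-2\Phi}(\Delta\lambda-\Delta\nu)b^2\right]\nn\\
&+4\pi r^2e^{\Phi+\Lambda}\left[(\Delta\nu+\Delta\lambda+2\Delta\sigma)\mathcal F
 +\delta\mathcal F\right],
\end{align}
where
\begin{align}
\delta\mathcal K={}&-b\left[\Delta\sigma'(X+\tilde X)+\Delta\lambda'X\right]
 +\Delta\dot\sigma\,(s_-\tilde X-bB')
 +(\Delta\dot\lambda+\Delta\dot\sigma)(s_-X-bC'),\\
\delta\mathcal U={}&s_+\left[\Delta\sigma'A'+(\Delta\nu'+\Delta\sigma')C'\right]
 +\tfrac12s_+^2\left[\Delta\nu'/r+(\Phi'+1/r)\Delta\sigma'\right],\\
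\delta\mathcal F={}&-\Delta\nu\,\partial_\eta\mathcal F
 -we^{2\Phi}\left[(\Delta\nu-\Delta\lambda)e^{-2\Lambda}\psi'^2
 +(\Delta\nu-\Delta\sigma)L\psi^2/r^2\right].
\end{align}
All unvaried coefficients take their equilibrium values, and $\partial_\eta$
acts only on $p$, $w$ and $c_s$. The form $V_+$ uses Eqs.~(\ref{radial})
and~(\ref{radialext}), and $V_-$ uses their complex conjugates.

\section{High-Order Modes}
\label{app:high}

We justify here the steps of Sec.~\ref{sec:high} that involve the metric
perturbations $h_0$, $h_\ell$ and $h_\chi$. The two modes have unit energy.
Norms are $L^2$ norms over the star, and $\partial$ stands for a time or space
derivative.

\paragraph{Radial mode.}
The variable $r^2e^{-\Phi}\xi$ obeys a Sturm--Liouville
equation~\cite{Chandra} with leading coefficient
$wc_s^2e^{\Lambda+3\Phi}/r^2$ and weight $we^{3\Lambda+\Phi}/r^2$. Its WKB
solution is $\xi\propto e^{-\Lambda}r^{-1}(wc_s)^{-1/2}\cos\omega_0\tau$, with
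Bessel forms of orders $3/2$ and $N$ at the two ends. In Schwarzschild-type
coordinates $\dot\xi=-e^{2\Phi-2\Lambda}\psi'$, so this is Eq.~(\ref{WKB})
with $\ell=0$. In the same coordinates
\begin{equation}
\delta\Lambda=-4\pi re^{2\Lambda}w\,\xi ,\qquad
\delta\Phi'=(2\Phi'+1/r)\,\delta\Lambda+4\pi re^{2\Lambda}\delta p ,
\end{equation}
and both functions vanish for $r\ge R$. The energy bounds
$\|\omega_0\sqrt w\,\xi\|$ and $\|\delta\varepsilon\|$. By mass conservation,
$\delta\varepsilon=\delta p/c_s^2$ equals $-r^{-2}(r^2w\xi)'$ up to terms of
order $w\xi$. These facts bound $\delta\Lambda$, $\delta\Lambda'$ and
$\delta\Phi'$ directly, and $\delta\Phi$ after one integration by parts:
\begin{equation}
\|h_0\|=O(1/\omega_0),\qquad \|\partial h_0\|=O(1).
\label{est0}
\end{equation}

\paragraph{Polar mode.}
In the de Donder gauge $h_\ell$ obeys a wave equation. Its source is linear in
the derivatives of $\delta\varphi$, and the energy bounds its norm. At fixed
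$\ell$ and large $\omega$, the outgoing Green function is
$\omega^{-1}e^{i\omega(\pm r_*\pm\tilde r_*)}$ times slowly varying factors,
where $\tilde r$ is the source point. Near the center the exponentials are
replaced by the usual bounded products of Riccati--Bessel functions. It follows
that $\|h_\ell\|=O(1/\omega)$ and $\|\partial h_\ell\|=O(1)$.

The fluid equation is the acoustic equation forced by $h_\ell$ and
$\partial h_\ell$. By variation of constants, $\omega\sqrt I\,\psi$ is then a
combination of $e^{\pm i\omega\tau}$ away from the end points, with amplitudes
whose derivatives are bounded in $L^2$. We insert this form back into the
Green function integral. The phases $\omega(\tau\pm r_*)$ are never stationary,
because $dr_*/d\tau=c_s<1$, so the interior contribution tends to zero. End
intervals of length $\epsilon$ contribute $O(\sqrt\epsilon)$, by the
Cauchy--Schwarz inequality. Hence
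\begin{equation}
\|h_\ell\|=o(1/\omega_\ell),\qquad \|\partial h_\ell\|=o(1).
\label{estl}
\end{equation}
The same integral gives the outgoing wave, so the linear luminosity tends to
zero. The forcing of the acoustic equation tends to zero as well, while its
eigenfrequencies remain separated by $\pi/T$. The frequency, and the
eigenfunction in the energy norm, therefore approach those of
Eq.~(\ref{WKB}). This is the familiar statement that the Cowling approximation
becomes exact at high order.

\paragraph{Changes of gauge.}
A gauge change of one of the three solutions alters the cubic Lagrangian by a
divergence and by terms proportional to the linear field equations. There is no
contribution from large $r$, because the radial solution has compact support. A
surface term could arise only through $d^3p/d\eta^3$, which multiplies the
product of the three enthalpy perturbations.

We first transform $f_\ell$ and $\chi$, keeping the radial mode comoving. We
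then transform the radial mode, keeping $\chi$ comoving. At each step one
enthalpy perturbation vanishes at $R$, so no surface term is generated.

\paragraph{Terms that vanish in the limit.}
For $N\ge1$, both $h_\chi$ and $\partial h_\chi$ are bounded up to the surface.
The gravitational part of the cubic Lagrangian consists of products of $h_0$,
$h_\ell$ and $h_\chi$, with at most one derivative on each factor. It is
supported in the star, since $h_0$ is. Its integral is thus bounded by a
constant times
$(\|h_0\|+\|\partial h_0\|)(\|h_\ell\|+\|\partial h_\ell\|)$, which tends to
zero by Eqs.~(\ref{est0}) and~(\ref{estl}).

The fluid part is algebraic in the metric and in $\partial\varphi$. Its
coefficients are $O(w/c_s^2)$, because $d^3p/d\eta^3$ comes with the factor
$\Delta\eta_\chi=O(z)$. Spatial gradients of $\delta\varphi$ have coefficients
$O(w)$, because $\chi$ also has no shift. By the Cauchy--Schwarz inequality,
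any term containing $h_0$ or $h_\ell$ is then $O(\|h_0\|+\|h_\ell\|)$. The
remaining terms are bilinear in the two velocity potentials. They are the
variation of Eq.~(\ref{Lac}) used in Sec.~\ref{sec:high}.

\end{document}
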